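\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Appearance of homology in random flag complexes]{The sharp threshold for the appearance of homology in random flag complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every \(d\ge2\), we determine the sharp threshold for the appearance of \(d\)-dimensional homology in the random flag complex \(X(n,p)\), a problem left open by Kahle and by Newman. If \(np^d\) tends to a constant below the Linial--Peled constant \(c_d\), then with high probability the group \(H_d(X(n,p);\mathbb Z)\) is freely generated by boundaries of cross-polytopes. The constant \(c_d\) is best possible. The proof rules out cores of intermediate size, first in dimension two by an exploration argument, and then in all dimensions by repeated expansion of unions of common neighbourhoods.
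\end{abstract}

\maketitle

\section{Introduction}

A basic question about a random simplicial complex is the density at which it acquires homology in a given dimension. For the random graph \(G(n,c/n)\) the transition occurs at \(c=1\). Below this value the number of cycles is bounded in probability, and above it the cycle space has linear dimension.

In the Linial--Meshulam model \(Y_d(n,c/n)\), whose \(d\)-faces are independent, there are two such transitions for \(d\ge2\). They occur at
\[
\gamma_d=\inf_{0<t<1}\frac{-\log t}{(1-t)^d}
\qquad\text{and}\qquad
c_d=\frac{-\log t_*}{(1-t_*)^d},
\]
where \(t_*\) is the root in \((0,1)\) of \((d+1)(1-t)+(1+dt)\log t=0\). For example, \(\gamma_2\approx2.455\) and \(c_2\approx2.754\). Aronshtam, Linial, {\L}uczak and Meshulam \cite{ALLM} and Aronshtam and Linial \cite{AL16} showed that \(\gamma_d\) is the threshold for collapsibility to dimension \(d-1\). Aronshtam and Linial \cite{AL15} and Linial and Peled \cite{LP} showed that \(c_d\) is the threshold for real \(d\)-dimensional homology. In each case the only obstructions below the threshold are boundaries of \((d+1)\)-simplices.

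The faces of the random flag complex \(X(n,p)\) are the cliques of \(G(n,p)\). Kahle \cite{K09} showed that its \(d\)-th homology appears at \(p=n^{-1/d+o(1)}\). He later found the sharp threshold at which rational homology disappears again, and noted that it is already present when \(np^d\to c>d+1\) \cite{K14}. Malen \cite{Malen} proved collapsibility to dimension \(d-1\) for \(p\le n^{-1/d-\varepsilon}\); see Kogan \cite{Kogan} for multi-parameter models. Kanazawa's law of large numbers \cite{Kan} implies that, when \(np^d\to c\), the \(d\)-th Betti number has order \(n^{(d+1)/2}\) if \(c>c_d\), and is \(o(n^{(d+1)/2})\) if \(c<c_d\).

The closest earlier work is that of Newman \cite{New}. Let \(\Diamond_d\) be the boundary of the \((d+1)\)-dimensional cross-polytope, which is the flag complex of the complete \((d+1)\)-partite graph with parts of size two. Newman proved that copies of \(\Diamond_d\) account for all \(d\)-dimensional homology when \(c<(2^{2d+1}d)^{-d}\). For \(d=2\) this means \(c<1/4096\). He raised the problem of finding the true constants, and identified the counting of cores as the main obstacle. We close the gap for homology in every dimension \(d\ge 2\).

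\begin{theorem}\label{thm:main}
Fix \(d\ge2\) and \(c>0\), let \(np^d\to c\), and let \(X\sim X(n,p)\).
\begin{enumerate}
\item If \(c<c_d\), then with high probability \(H_d(X;\mathbb Z)\) is free abelian, and the fundamental classes of the copies of \(\Diamond_d\) form a basis. Its rank converges in distribution to a Poisson variable with mean
\[
\mu=\frac{c^{2d+2}}{2^{d+1}(d+1)!}.
\]
\item If \(c>c_d\), then with high probability \(H_d(X;\mathbb Z)\) has rank \(\Theta(n^{(d+1)/2})\).
\end{enumerate}
\end{theorem}

Thus \(\mathbb P(H_d(X;\mathbb Z)=0)\) tends to \(e^{-\mu}\) for \(c<c_d\), and to zero for \(c>c_d\). Part (1) is the new statement. Part (2) is a consequence of \cite{Kan}, included to show sharpness.

One step of our proof resembles the method by which Liu and Yang \cite{LY} turned an approximate monochromatic cover of a random bipartite graph into an exact one. They show that a small leftover set would have to contain a union of common neighbourhoods which, by uniform expansion, is too large for it. (Related expansion lemmas appear in \cite{KMNSS,BKS}.) Our leftover set consists of the faces that lie in \(d\)-cycles. We show that it is small by adding vertices and applying Kanazawa's theorem. We then prove that, in the two-dimensional links, its components are either tiny or of positive density. Expansion of common neighbourhoods carries this dichotomy through larger and larger links until it holds in \(X\). This avoids any count of large cores for \(d\ge3\), where the faces far outnumber the independent random edges.

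The plan of combining an asymptotic Betti number with a gap in the sizes of cores is that of Linial and Peled \cite{LP}, and the gap for \(Y_d(n,p)\) was proved in \cite{ALLM}. We also borrow from Kalai \cite{Kalai} the use of rigidity to count edges. Our gap statement holds for every \(c\), and it also extends Newman's collapsibility theorem from \(c<(2^{2d+1}d)^{-d}\) to \(c<\gamma_d\).

\begin{theorem}\label{thm:collapse}
Fix \(d\ge2\) and let \(np^d\to c\in(0,\gamma_d)\). With high probability, \(X(n,p)\) collapses onto a complex of dimension at most \(d\) whose \(d\)-faces are exactly those of the copies of \(\Diamond_d\). In particular, if \(d=2\), then its fundamental group is free with high probability.
\end{theorem}

We do not prove that collapsibility fails for \(\gamma_d<c<c_d\), and we do not treat \(c=c_d\).

Section~2 contains the two results that we quote and the estimates on random graphs, including the expansion lemma. In Section~3 we prove the gap in the sizes of cores and deduce both theorems.

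\section{Preliminaries}

Fix \(d\ge2\) and \(c>0\), and assume that \(np^d\to c\). Let \(G\sim G(n,p)\), and let \(X\) be its flag complex. Constants may depend on \(c\) and \(d\). For a vertex set \(\rho\), write \(N(\rho)\) for its common neighbourhood, with \(N(\emptyset)=V(G)\). Write \(e(U)\) for the number of edges inside \(U\), and \(f_j\) for the number of \(j\)-faces of \(X\). A graph is \emph{\(k\)-degenerate} if each of its nonempty subgraphs has a vertex of degree at most \(k\).

Two \(d\)-faces are adjacent if they share \(d\) vertices. This defines \emph{connected} families of \(d\)-faces and the \emph{components} of a family. A \emph{\(d\)-core} is a nonempty family \(F\) of \(d\)-faces such that no \((d-1)\)-face lies in exactly one member of \(F\). Unions and components of cores are cores. The support of a nonzero \(d\)-cycle is a \(d\)-core, and the restriction of the cycle to a component of its support is again a cycle.

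\begin{theorem}[Kanazawa \cite{Kan}]\label{thm:lln}
Let \(t\) be the smallest positive root of \(t=\exp(-c(1-t)^d)\), and put
\[
g_d(c)=\max\Big\{0,\;ct(1-t)^d+\frac{c}{d+1}(1-t)^{d+1}-(1-t)\Big\}.
\]
With \(\nu=c^{(d-1)/2}n^{(d+1)/2}/d!\), we have
\[
\frac{\dim H_{d-1}(X;\mathbb R)}{\nu}\longrightarrow 1-\frac{c}{d+1}+g_d(c)
\qquad\text{in }L^1.
\]
\end{theorem}

The function \(g_d\) is the one found by Linial and Peled \cite{LP}. It vanishes for \(c<c_d\) and is positive for \(c>c_d\). Let \(Z_d(X)\) be the space of real \(d\)-cycles. Then
\[
\dim Z_d(X)=f_d-f_{d-1}+\dim H_{d-1}(X;\mathbb R)+\operatorname{rank}\partial_{d-1}.
\]
The usual second moment estimates for clique counts give \(f_{d-1}/\nu\to1\) and \(f_d/\nu\to c/(d+1)\) in \(L^1\). Also, \(\mathbb Ef_{d-2}\) and \(\mathbb Ef_{d+1}\) are \(O(p\nu)\). Hence
\begin{equation}\label{eq:cycles}
\frac{\dim Z_d(X)}{\nu}\to g_d(c)
\quad\text{and}\quad
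\frac{\dim H_d(X;\mathbb R)}{\nu}\to g_d(c)
\qquad\text{in }L^1.
\end{equation}

The second quoted result is deterministic.

\begin{lemma}[Newman {\cite[Sections 3 and 4]{New}}]\label{lem:newman}
Suppose that every subgraph of a graph \(H\) with \(v\ge1\) vertices has fewer than \((d+\frac1{4d+4})v\) edges. Then a sequence of elementary collapses takes the flag complex of \(H\) to a complex of dimension at most \(d\) whose \(d\)-faces form a union of copies of \(\Diamond_d\).
\end{lemma}

\begin{lemma}[Common neighbourhoods and small subgraphs]\label{lem:basic}
With high probability:
\begin{enumerate}
\item Every set \(\rho\) of \(j\le d-1\) vertices has \(|N(\rho)|=(1+o(1))np^j\). If \(j=d-1\), then also \(e(N(\rho))=O(1/p)\).
\item Every set \(U\) with \(1\le|U|\le\log^5n\) has \(e(U)<(d+\frac1{4d+4})|U|\). In particular, \(G[U]\) is \(2d\)-degenerate.
\item The copies of \(\Diamond_d\) are vertex-disjoint, and their \(d\)-faces are maximal faces of \(X\).
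\end{enumerate}
Moreover, the number of copies of \(\Diamond_d\) is asymptotically Poisson with mean \(\mu\).
\end{lemma}

\begin{proof}
For (1), apply Chernoff's inequality to \(|N(\rho)|\), and then to \(e(N(\rho))\) conditionally on \(N(\rho)\). The means are \(\Omega(n^{1/d})\), so a union bound over \(\rho\) applies.

For (2), put \(\xi=1/(4d+4)\). The failure probability is at most
\[
\sum_{1\le v\le\log^5n}n^v(v^2p)^{(d+\xi)v}
\le\sum_{v\ge1}\big(n^{-\xi/d+o(1)}\big)^v=o(1).
\]

The graph of \(\Diamond_d\) is connected and \(2d\)-regular, so it is strictly balanced with density \(d\). A failure of (3) therefore gives a subgraph with \(v\le4d+4\) vertices and more than \(dv\) edges. The expected number of these is \(O(p)\). Finally, \(\Diamond_d\) has \(2^{d+1}(d+1)!\) automorphisms, and the last assertion is the Poisson limit theorem for strictly balanced graphs \cite[Chapter 3]{JLR}.
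\end{proof}

The next lemma resembles the expansion lemma in \cite{LY}. Here only a portion of each common neighbourhood is used.

\begin{lemma}[Uniform expansion]\label{lem:expansion}
For any \(p=p(n)\), the graph \(G(n,p)\) has the following properties with probability \(1-n^{-\omega(1)}\).
\begin{enumerate}
\item Every vertex set \(U\) has \(e(U)\le p|U|^2+|U|\log^2n\).
\item Let \(a\ge12\log^2n\), and let \(\rho,W\) be vertex sets with \(|W|<a/(36p)\). If \(\Gamma_w\subseteq N(\rho)\cap N(w)\) and \(|\Gamma_w|\ge a\) for every \(w\in W\), then
\[
\Big|\bigcup_{w\in W}\Gamma_w\Big|\ge2|W|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A binomial variable \(Y\) satisfies \(\mathbb E\exp(Y)\le\exp(2\mathbb EY)\), and hence \(\mathbb P(Y\ge2\mathbb EY+s)\le\exp(-s)\). So (1) fails with probability at most
\[
\sum_{u\ge1}n^u\exp(-u\log^2n)=n^{-\omega(1)}.
\]
Suppose that (1) holds and (2) fails. The set \(U=W\cup\bigcup_w\Gamma_w\) has fewer than \(3|W|\) vertices and spans at least \(a|W|/2\) edges. Then \(a/2\le9p|W|+3\log^2n<a/2\), which is absurd.
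\end{proof}

\begin{lemma}[Small connected families]\label{lem:excess}
There is a constant \(K_0\) such that, with high probability, the following holds. If \(U\) is the vertex set of a connected family of \(d\)-faces and \(|U|\le\log^5n\), then \(G[U]\) can be made \(d\)-degenerate by deleting at most \(K_0(1+|U|/\log n)\) edges.
\end{lemma}

\begin{proof}
Assume Lemma~\ref{lem:basic}(2), and put \(v=|U|\). Being \(2d\)-degenerate, \(G[U]\) has at most \(4^dv\) cliques with \(d\) vertices.

We discover the vertices of \(U\) one by one, starting from \(d\) vertices of a face in the family. Each \(d\)-vertex clique joins a queue as soon as all its vertices have been discovered, with ties broken by a fixed rule based on the order of discovery. If the first clique in the queue has an undiscovered common neighbour in \(U\), we discover one such vertex. Otherwise we delete the clique from the queue. By connectivity, all of \(U\) is discovered.

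The initial clique, together with the \(d\) edges used to discover each later vertex, forms a \(d\)-degenerate graph. Let \(x\) be the number of other edges of \(G[U]\). Number the vertices in order of discovery. The resulting graph on \([v]\) is determined by these \(x\) edges and by the sequence of discoveries and deletions, which is a binary word of length at most \((4^d+1)v\). So there are at most \(\exp(O(v))\,v^{2x}\) possible graphs. The expected number of embeddings of each in \(G\) is at most \(n^d(np^d)^{v-d}p^x\).

Since \(v^2p\le n^{-1/(2d)}\), a given pair \((v,x)\) occurs with probability at most \(n^d\exp(O(v))\,n^{-x/(2d)}\). For large \(K_0\), the sum over all \(v\) and all \(x>K_0(1+v/\log n)\) is \(o(1)\).
\end{proof}

\section{Proof of the Theorems}

We begin in dimension two. Until the end of the proof of Proposition~\ref{prop:two}, let
\[
G'\sim G(m,p),\qquad m\to\infty,\qquad c/2\le mp^2\le2c.
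\]
With probability \(1-m^{-\omega(1)}\), the graph \(G'\) has maximum degree at most \(2mp\) and satisfies Lemma~\ref{lem:expansion}(1) with \(m\) in place of \(n\). We disregard outcomes in which either property fails.

Let \(F\) be a connected family of triangles, and let \(H\) be the graph formed by their edges. Suppose that \(H\) has \(\ell\) edges and maximum degree at most \(2mp\). We explore \(F\) as follows.

Initially one edge is \emph{known}. A triangle is \emph{complete} when its three edges are known. There are three queues, numbered \(1,2,3\). Whenever an edge becomes known, it is appended to all three, with ties broken lexicographically. At each stage, let \(i\) be the least index of a nonempty queue, and let \(xy\) be its first edge.
\begin{itemize}
\item If \(F\) has an incomplete triangle \(xyw\) that is \emph{\(i\)-eligible}, take the least such \(w\) and make \(xw\) and \(yw\) known. This is an \emph{\(i\)-move} with \emph{base} \(xy\) and \emph{apex} \(w\). It \emph{reveals} one or two new edges.
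\item Otherwise, delete \(xy\) from queue \(i\).
\end{itemize}
Every triangle is \(3\)-eligible. The other two eligibility rules will be chosen in each application. Since \(F\) is connected, every edge of \(H\) eventually becomes known. There are at most \(\ell\) moves and \(3\ell\) deletions.

The \emph{record} of the exploration lists, for each stage, the index \(i\) and whether a move or a deletion took place. We also allow some \(3\)-moves to be marked. There are at most \(8^{4\ell}\) records. The initial edge, the record and the sequence of apexes determine \(H\), because they allow us to reconstruct the queues.

Give a move weight \(p^j\) if it reveals \(j\) edges. Then \(\mathbb P(H\subseteq G')\) is at most the product of the weights. We take union bounds by fixing the initial edge and the record, and summing over the apexes in turn. A move that reveals just one edge has its apex joined to the base by a known edge. Therefore, given the past, the total weight of the choices for the next move is at most
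\begin{equation}\label{eq:weight}
mp^2+4mp\cdot p\le C:=10c+1.
\end{equation}

For \(Z\subseteq E(H)\), a \emph{\(Z\)-triangle} is a member of \(F\) with an edge in \(Z\). Let \(Z^+\) be the set of all edges of \(Z\)-triangles.

\begin{lemma}[Small sets of edges]\label{lem:books}
For every \(\varepsilon\in(0,1)\) there is \(\kappa(\varepsilon)\in(0,\varepsilon)\) such that the following holds with probability \(1-m^{-\omega(1)}\). For every connected family of triangles in \(G'\) with \(\ell\ge\log^2m\) edges, and every set \(Z\) of at most \(\kappa(\varepsilon)\ell\) of these edges, we have \(|Z^+|\le\varepsilon\ell\).
\end{lemma}

\begin{proof}
Let \(\kappa\le\varepsilon/16\), and suppose that \(|Z|\le\kappa\ell\) and \(|Z^+|>\varepsilon\ell\). Call a triangle \(1\)-eligible if the current base is in \(Z\), and \(2\)-eligible if it is a \(Z\)-triangle.

When queue \(1\) is empty, every triangle containing a known edge of \(Z\) is complete. Each \(2\)-move therefore reveals an edge of \(Z\), so there are at most \(|Z|\) such moves.

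When queues \(1\) and \(2\) are empty, every \(Z\)-triangle with a known edge is complete. Thus a \(3\)-move reveals no edge of \(Z\). If it reveals an edge of a \(Z\)-triangle \(T\), then \(T\) had no known edge before the move, and is still incomplete after it. The next move is then a \(2\)-move. So at most \(|Z|\) of the \(3\)-moves reveal edges of \(Z^+\).

Let \(a\) be the number of \(1\)-moves. We have shown that \(|Z^+|\le1+2a+4|Z|\), which gives \(a\ge\varepsilon\ell/3\) for large \(m\). The \(1\)-moves form \(z\le\kappa\ell\) runs of consecutive stages, one for each base used. Their lengths \(j_1,\dots,j_z\) can be read from the record. Within a run the apexes increase, and the edges revealed for one apex do not affect the weight of another. By \eqref{eq:weight}, a run of length \(j\) has total weight at most \(C^j/j!\). The multinomial theorem gives
\[
\prod_{i=1}^z\frac1{j_i!}\le\frac{z^a}{a!}\le\Big(\frac{3z}{a}\Big)^a
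\le\Big(\frac{9\kappa}{\varepsilon}\Big)^{\varepsilon\ell/3}.
\]
Hence, for given \(\ell\), such an exploration exists in \(G'\) with probability at most
\[
m^2\,8^{4\ell}\,C^\ell\,(9\kappa/\varepsilon)^{\varepsilon\ell/3}.
\]
For small enough \(\kappa\) this is at most \(m^22^{-\ell}\). Summing over \(\ell\ge\log^2m\) finishes the proof.
\end{proof}

\begin{prop}[No intermediate cores in dimension two]\label{prop:two}
There is \(\delta>0\) such that, with probability \(1-m^{-\omega(1)}\), every connected \(2\)-core in \(G'\) has either fewer than \(\log^2m\) edges or more than \(\delta p^{-3}\) edges.
\end{prop}

\begin{proof}
Put \(\varepsilon=\kappa(1/2)/8\) and \(\kappa=\kappa(\varepsilon)\), and assume the conclusion of Lemma~\ref{lem:books} for both \(1/2\) and \(\varepsilon\). Let \(\eta\in(0,1/2)\) be a small constant, chosen in Step~3, and put \(\delta=\kappa\eta^2/10\). Suppose that \(F\) is a connected \(2\)-core whose graph \(H\) has \(\ell\) edges, where \(\log^2m\le\ell\le\delta p^{-3}\).

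\medskip\noindent
\textbf{Step 1: The eligibility rules.}
Let \(B\) be the set of vertices of degree greater than \(\eta/p\) in \(H\). Then \(|B|\le2\ell p/\eta\). This bound and Lemma~\ref{lem:expansion}(1) give
\begin{equation}\label{eq:B}
|B|p^2\le\eta,
\qquad
e(B)\le\big(4\delta/\eta^2+o(1)\big)\ell\le\kappa\ell/2.
\end{equation}
Call an edge \emph{low} if it has no end in \(B\). Call a triangle of \(F\) \emph{open} if exactly two of its edges are known, and call their common vertex its \emph{centre}. We declare every open triangle \(2\)-eligible, and every open triangle with centre outside \(B\) also \(1\)-eligible. Then:
\begin{enumerate}
\item[(a)] When queue \(1\) is empty, every open triangle has its centre in \(B\).
\item[(b)] When queues \(1\) and \(2\) are empty, no triangle is open.
\end{enumerate}
Indeed, take an offending triangle and the later of its two known edges (either one, in case of a tie). The triangle was eligible when that edge was deleted from the relevant queue, which is impossible.

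By (b), a \(3\)-move reveals two edges. It completes no triangle other than its own, since any other triangle contains at most one of these two edges.

Mark the \(3\)-moves with apex in \(B\). Let \(h\) be their number, and let \(b\) be the number of \(1\)-moves.

\medskip\noindent
\textbf{Step 2: We have \(b+h\ge\kappa\ell/2\).}
Suppose otherwise. Let \(Z\) consist of the edges revealed by \(1\)-moves and the edges of \(H\) inside \(B\). By \eqref{eq:B} we have \(|Z|\le\kappa\ell\), so \(|Z^+|\le\varepsilon\ell\).

For \(i=0,1,2\), let \(q_i\) count the unmarked \(3\)-moves whose base has exactly \(i\) ends in \(B\). The moves counted by \(q_2\) reveal edges of \(Z^+\), so \(q_2\le\varepsilon\ell\).

The \(3\)-moves reveal exactly \(2q_0+q_1\) low edges. Let \(g\) be one of them. Since \(F\) is a core, \(g\) lies in a second triangle \(T\in F\), and \(T\) is completed by a later move. There are three possibilities for that move.
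\begin{itemize}
\item It is a \(1\)-move. Then \(T\) is a \(Z\)-triangle, and \(g\in Z^+\).
\item It is a \(2\)-move. Just before it, \(T\) was open and its centre was an end of \(g\). As \(g\) is low, this contradicts (a).
\item It is a \(3\)-move. Then its base is \(g\), so it is marked or counted by \(q_0\). Different edges \(g\) give different moves.
\end{itemize}
It follows that \(2q_0+q_1\le\varepsilon\ell+h+q_0\). The total number of \(3\)-moves is therefore
\[
q=q_0+q_1+q_2+h\le2h+2\varepsilon\ell.
\]

Now let \(Y\) consist of all edges of \(H\) except the low edges revealed by \(2\)-moves. If a \(2\)-move reveals an edge that is not low, then by (a) its triangle has two vertices in \(B\), so the revealed edge is in \(Z^+\). Consequently,
\[
|Y|\le1+b+2q+\varepsilon\ell\le1+2\kappa\ell+5\varepsilon\ell
\le8\varepsilon\ell=\kappa(1/2)\,\ell,
\]
and Lemma~\ref{lem:books} gives \(|Y^+|\le\ell/2\). On the other hand, by (a), each edge outside \(Y\) shares a triangle with an edge meeting \(B\), and all edges meeting \(B\) belong to \(Y\). Hence \(Y^+=E(H)\), a contradiction.

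\medskip\noindent
\textbf{Step 3: The union bound.}
For given \(\ell\), there are at most \((m+1)^{2\ell p/\eta}\le2^\ell\) choices of \(B\). Fix one. In a \(1\)-move, the apex is joined by a known edge to an end of the base that lies outside \(B\). There are at most \(2\eta/p\) such apexes, of total weight at most \(2\eta\). The choices for a marked move have total weight at most \(|B|p^2\le\eta\). By Step~2 and \eqref{eq:weight}, a core with this value of \(\ell\) exists with probability at most
\[
m^2\,8^{4\ell}\,2^\ell\,C^\ell\,(2\eta)^{\kappa\ell/2}.
\]
Choose \(\eta\) so that this is at most \(m^22^{-\ell}\), and sum over \(\ell\ge\log^2m\).
\end{proof}

We return to \(G\) and \(X\). Call a \(d\)-face \(\sigma\) \emph{tangled} if there is a set \(\rho\subseteq\sigma\) of \(d-2\) vertices such that the triangle \(\sigma\setminus\rho\) belongs to a connected \(2\)-core in \(G[N(\rho)]\) with fewer than \(\log^2n\) edges.

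\begin{lemma}[Tangled faces are rare]\label{lem:tangled}
There is a constant \(K\) such that, with high probability, in every connected family of at least \(K\) \(d\)-faces at most half of the faces are tangled.
\end{lemma}

\begin{proof}
Assume the conclusions of Lemmas~\ref{lem:basic} and~\ref{lem:excess}.

Place the vertices at generic points \(x_v\in\mathbb R^d\). To an edge \(uv\) assign its row of the rigidity matrix. This is the vector in \((\mathbb R^d)^{V(G)}\) with entry \(x_u-x_v\) at \(u\), entry \(x_v-x_u\) at \(v\), and zero elsewhere. We use two standard facts. First, the rows of a graph with \(v\ge d+1\) vertices have rank at most \(dv-\binom{d+1}2\), since they annihilate the infinitesimal isometries. Second, the rows of a \(d\)-degenerate graph are independent, since any \(d\) edge directions at a vertex are independent.

Let \(F_0\) be a connected family of at most \(\log n\) faces. For each tangled \(\sigma\in F_0\), choose a set \(\rho\) and a \(2\)-core \(J\) as in the definition. The family \(\{\rho\cup T:T\in J\}\) is connected and contains \(\sigma\). Let \(M\) be the union of the vertex sets of these families, and let \(U=M\cup V(F_0)\). Then \(U\) is the vertex set of a connected family, and
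\[
|U|\le|M|+\log n+d\le\log^5n.
\]
By Lemma~\ref{lem:excess}, the space of linear relations among the rows of \(G[U]\) has dimension at most \(K_0(1+|U|/\log n)\).

The link of a vertex in a \(2\)-core has minimum degree at least two, and so contains a cycle. Hence each \(u\in M\) lies in a clique \(Q\subseteq U\) with \(d-1\) vertices that is completely joined to a cycle in \(G[U]\). (Take \(Q=\rho\cup\{w\}\), where \(w=u\) if \(u\) is a vertex of \(J\), and \(w\) is any vertex of \(J\) if \(u\in\rho\).) Let \(W_u\) be the join of this clique and this cycle. If the cycle has length \(k\), then \(W_u\) has \(k+d-1\) vertices and
\[
dk+\binom{d-1}2=d(k+d-1)-\binom{d+1}2+1
\]
edges. Its rows therefore satisfy a nontrivial relation. Since \(W_u-u\) is \(d\)-degenerate, this relation involves an edge at \(u\).

By Lemma~\ref{lem:basic}(2), the set \(M\) contains an independent set \(I\) of size at least \(|M|/(2d+1)\). All other vertices of \(W_u\) are adjacent to \(u\), so \(W_u\) meets \(I\) only in \(u\) when \(u\in I\). The relations chosen for the vertices of \(I\) are thus linearly independent, and
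\[
\frac{|M|}{2d+1}\le K_0\Big(1+\frac{|M|+\log n+d}{\log n}\Big).
\]
This gives \(|M|=O(1)\). Every tangled face of \(F_0\) lies inside \(M\), so \(F_0\) has at most \(K_1\) tangled faces, for a constant \(K_1\).

Finally, let \(F\) be any connected family with \(s\) faces. Walk around a spanning tree of its adjacency graph, and cut the walk into segments of at most \(\log n\) faces. This covers \(F\) by at most \(1+3s/\log n\) families of the kind just considered. Hence \(F\) has at most \(K_1(1+3s/\log n)\) tangled faces. This is at most \(s/2\) when \(s\ge4K_1\) and \(n\) is large.
\end{proof}

\begin{prop}[No intermediate cores]\label{prop:gap}
For every \(d\ge2\) and \(c>0\) there are constants \(K,\alpha>0\) such that, with high probability, every connected \(d\)-core in \(X\) has either fewer than \(K\) faces or at least \(\alpha n^{(d+1)/2}\) faces.
\end{prop}

\begin{proof}
Let \(\rho\) be a set of \(d-2\) vertices. Conditionally on \(N(\rho)\), the graph \(G[N(\rho)]\) is distributed as \(G(m,p)\) with \(m=|N(\rho)|\). For the sizes in Lemma~\ref{lem:basic}(1) we have \(mp^2\to c\) and \(m=\Theta(n^{2/d})\). By a union bound, the conclusion of Proposition~\ref{prop:two} holds with high probability in all these graphs at once. Assume this, together with Lemmas~\ref{lem:basic}, \ref{lem:expansion} and~\ref{lem:tangled}.

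Take \(K\) from Lemma~\ref{lem:tangled}. Let \(F\) be a connected \(d\)-core with at least \(K\) faces, and let \(F^\circ\) be the family of its faces that are not tangled. Then \(F^\circ\ne\emptyset\). Call a vertex set \emph{active} if it is contained in a member of \(F^\circ\). For an active set \(\rho\), define
\[
\Gamma(\rho)=\{w\notin\rho:\rho\cup\{w\}\text{ is active}\}.
\]

\medskip\noindent
\textbf{Step 1: Active sets with \(d-2\) vertices.}
Let \(\rho\subseteq\sigma\in F^\circ\) with \(|\rho|=d-2\). The triangles \(\sigma'\setminus\rho\), for \(\rho\subseteq\sigma'\in F\), form a \(2\)-core in \(G[N(\rho)]\). Let \(J\) be its component containing \(\sigma\setminus\rho\). Since \(\sigma\) is not tangled, \(J\) has at least \(\log^2n\) edges. By Proposition~\ref{prop:two} it has more than \(\delta p^{-3}\) edges, and so at least \(\frac23\delta p^{-3}\) triangles.

Apply Lemma~\ref{lem:tangled} to the connected family \(\{\rho\cup T:T\in J\}\). We obtain
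\begin{equation}\label{eq:link}
|\{\sigma'\in F^\circ:\rho\subseteq\sigma'\}|\ge\tfrac13\delta p^{-3}.
\end{equation}
By Lemma~\ref{lem:basic}(1), each set \(\rho\cup\{w\}\) with \(w\notin\rho\) lies in \(O(1/p)\) faces of dimension \(d\). Hence \(|\Gamma(\rho)|=\Omega(p^{-2})\). That is, \(|\Gamma(\rho)|\ge\alpha_{d-2}\,np^{d-2}\) for a constant \(\alpha_{d-2}>0\).

\medskip\noindent
\textbf{Step 2: Repeated expansion.}
Put \(\alpha_j=\alpha_{j+1}/36\) for \(0\le j<d-2\). We show by downward induction on \(j\) that
\begin{equation}\label{eq:Gamma}
|\Gamma(\rho)|\ge\alpha_j\,np^j
\qquad\text{for every active }\rho\text{ with }|\rho|=j\le d-2.
\end{equation}
Step~1 is the case \(j=d-2\). Let \(j<d-2\), and put \(W=\Gamma(\rho)\), which is nonempty. For \(w\in W\), the set \(\Gamma_w=\Gamma(\rho\cup\{w\})\) lies in \(N(\rho)\cap N(w)\). By induction its size is at least \(a=\alpha_{j+1}np^{j+1}\), and \(a\ge12\log^2n\).

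Subsets of active sets are active, so
\[
\bigcup_{w\in W}\Gamma_w\subseteq W.
\]
If \(|W|<a/(36p)\), then Lemma~\ref{lem:expansion}(2) would give \(|W|\ge2|W|\). Therefore \(|W|\ge a/(36p)=\alpha_jnp^j\), as required.

\medskip\noindent
\textbf{Step 3: Counting faces.}
Starting from the empty set, build an active set of size \(d-2\) one vertex at a time, and then extend it to a member of \(F^\circ\). Each face arises at most \((d+1)!\) times. By \eqref{eq:link} and \eqref{eq:Gamma},
\[
|F|\ge\frac{\delta p^{-3}}{3(d+1)!}\prod_{j=0}^{d-3}\alpha_jnp^j
=\Omega\Big(\prod_{j=0}^{d}np^j\Big)=\Omega\big(n^{(d+1)/2}\big).
\qedhere
\]
\end{proof}

A cycle space of small dimension could still contain a cycle with large support. The next statement excludes this below \(c_d\).

\begin{prop}[Few faces lie in cycles]\label{prop:few}
If \(c<c_d\), then the expected number of \(d\)-faces of \(X\) that lie in the support of some real \(d\)-cycle is \(o(n^{(d+1)/2})\).
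\end{prop}

\begin{proof}
Let \(\pi\) be the probability that a given set of \(d+1\) vertices is such a face. Fix \(\varepsilon>0\) with \((1+\varepsilon)c<c_d\). Take disjoint sets \(V_0\) and \(W\) of sizes \(n-d-1\) and \(\lfloor\varepsilon n\rfloor\), and let \(X^+\) be the random flag complex on \(V_0\cup W\) with edge probability \(p\).

For each \((d+1)\)-set \(\sigma\subseteq W\), the induced complex \(X^+[V_0\cup\sigma]\) is distributed as \(X\). So, with probability \(\pi\), it has a cycle \(z_\sigma\) whose support contains \(\sigma\). No other \(d\)-face of this induced complex lies inside \(W\). The cycles \(z_\sigma\) that exist are therefore linearly independent. Applying \eqref{eq:cycles} to \(X^+\), we get
\[
\binom{|W|}{d+1}\pi\le\mathbb E\dim Z_d(X^+)=o\big(n^{(d+1)/2}\big).
\]
Since \(\varepsilon\) is fixed, \(\binom n{d+1}\pi=o(n^{(d+1)/2})\) as well.
\end{proof}

The two theorems now follow.

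\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (2) is contained in \eqref{eq:cycles}. For part (1), let \(c<c_d\), and assume the conclusions of Lemma~\ref{lem:basic} and Proposition~\ref{prop:gap}. By Proposition~\ref{prop:few} and Markov's inequality, we may also assume that every \(d\)-cycle has fewer than \(\alpha n^{(d+1)/2}\) faces in its support.

Every integral \(d\)-cycle is a sum of integral cycles with connected supports. Let \(z\) be one of these. Its support is a connected core, so it has fewer than \(K\) faces by Proposition~\ref{prop:gap}. Thus \(z\) lies in \(X[U]\) for a set \(U\) of bounded size. By Lemmas~\ref{lem:basic} and~\ref{lem:newman}, the complex \(X[U]\) collapses onto a complex of dimension at most \(d\) whose \(d\)-faces form vertex-disjoint copies of \(\Diamond_d\). Hence \(z\) is homologous to an integer combination of their fundamental classes. So the copies of \(\Diamond_d\) generate \(H_d(X;\mathbb Z)\).

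By Lemma~\ref{lem:basic}(3), a nontrivial combination of the copies has a nonzero coefficient on a maximal face of \(X\), and so it is not a boundary. The copies therefore form a basis. The Poisson limit is the last assertion of Lemma~\ref{lem:basic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
Let \(F^*\) be the union of all \(d\)-cores of \(X\).

\medskip\noindent
\textbf{Step 1: The components of \(F^*\) are bounded.}
We use the branching process of \cite{ALLM}; its role as the local limit of flag complexes is established in \cite{Kan}. Condition on a given set \(\sigma\) being a \(d\)-face, and fix a \((d-1)\)-face \(\tau\subset\sigma\). Expose the common neighbours of \(\tau\) outside \(\sigma\). Each gives a \(d\)-face with \(d\) new \((d-1)\)-faces. Repeat for these, for a fixed number \(r\) of generations.

Suppose that boundedly many vertices have been discovered. Each undiscovered vertex is then conditioned only on not being a common neighbour of boundedly many earlier \(d\)-sets. Independently of the other undiscovered vertices, it is a common neighbour of the next \(d\)-set with probability \(p^d(1+O(p))\). The probability that it is such a neighbour and also has a further discovered neighbour is \(O(p^{d+1})\). Two vertices discovered together are adjacent with probability \(p\). So, with probability \(1-o(1)\), no additional edges occur among the discovered vertices, and the process can be coupled to one in which each \((d-1)\)-face receives an independent \(\operatorname{Poisson}(c)\) number of new \(d\)-faces.

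Call every \((d-1)\)-face \(0\)-supported. Call it \((i+1)\)-supported if it receives a \(d\)-face whose \(d\) new \((d-1)\)-faces are all \(i\)-supported. In the Poisson process, the probabilities of these events satisfy
\[
s_0=1,\qquad s_{i+1}=1-\exp(-cs_i^d).
\]
This sequence decreases to a fixed point. Since \(c<\gamma_d\), the only fixed point in \([0,1]\) is \(0\). If \(\sigma\in F^*\) and the coupling succeeds, then \(\tau\) is \(r\)-supported. As \(r\) is arbitrary, \(\mathbb E|F^*|=o(n^{(d+1)/2})\). By Proposition~\ref{prop:gap}, with high probability each component of \(F^*\) has fewer than \(K\) faces.

\medskip\noindent
\textbf{Step 2: The collapses.}
The \(d\)-faces of any simplex of dimension greater than \(d\) form a connected core, so they all lie in one component of \(F^*\). In particular, the \(d\)-faces outside \(F^*\) are maximal. As long as one of them remains, the remaining \(d\)-faces do not form a core. Some \((d-1)\)-face then lies in exactly one remaining \(d\)-face, necessarily outside \(F^*\), and we collapse this pair. We reach a complex \(X'\) whose family of \(d\)-faces is \(F^*\).

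Let \(F\) be a component of \(F^*\), with vertex set \(U\). Take the sequence of elementary collapses of \(X[U]\) provided by Lemmas~\ref{lem:basic}(2) and~\ref{lem:newman}. Keep only those pairs \(\tau\subset\sigma\) in which \(\sigma\) contains a member of \(F\). For such a pair, \(\tau\) belongs to \(X'\), and every face of \(X'\) strictly containing \(\tau\) has all its \(d\)-faces in \(F\). Each of these faces other than \(\sigma\) lies in \(X[U]\), and so is removed by an earlier pair that we kept. The kept pairs are therefore valid collapses of \(X'\).

Different components involve disjoint sets of faces, so we can do this for each in turn. The resulting complex has dimension at most \(d\), and each of its \(d\)-faces lies in a copy of \(\Diamond_d\). Conversely, by Lemma~\ref{lem:basic}(3), each copy is a core consisting of maximal faces, so none of its \(d\)-faces is ever removed.

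If \(d=2\), the resulting complex is the union of a graph and vertex-disjoint \(2\)-spheres. Contracting each sphere to a point preserves the fundamental group and leaves a graph, so this group is free.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL15} L.~Aronshtam and N.~Linial, \emph{When does the top homology of a random simplicial complex vanish?}, Random Structures Algorithms \textbf{46} (2015), 26--35.

\bibitem{AL16} L.~Aronshtam and N.~Linial, \emph{The threshold for \(d\)-collapsibility in random complexes}, Random Structures Algorithms \textbf{48} (2016), 260--269.

\bibitem{ALLM} L.~Aronshtam, N.~Linial, T.~{\L}uczak and R.~Meshulam, \emph{Collapsibility and vanishing of top homology in random simplicial complexes}, Discrete Comput. Geom. \textbf{49} (2013), 317--334.

\bibitem{BKS} M.~Buci\'c, D.~Kor\'andi and B.~Sudakov, \emph{Covering graphs by monochromatic trees and Helly-type results for hypergraphs}, arXiv:1902.05055.

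\bibitem{JLR} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{K09} M.~Kahle, \emph{Topology of random clique complexes}, Discrete Math. \textbf{309} (2009), 1658--1671.

\bibitem{K14} M.~Kahle, \emph{Sharp vanishing thresholds for cohomology of random flag complexes}, Ann. of Math. \textbf{179} (2014), 1085--1107.

\bibitem{Kalai} G.~Kalai, \emph{Rigidity and the lower bound theorem I}, Invent. Math. \textbf{88} (1987), 125--151.

\bibitem{Kan} S.~Kanazawa, \emph{Law of large numbers for Betti numbers of homogeneous and spatially independent random simplicial complexes}, Random Structures Algorithms \textbf{60} (2022), 68--105.

\bibitem{Kogan} J.~V.~Kogan, \emph{Collapsibility in multiparametric models of random simplicial complexes}, arXiv:2606.15276.

\bibitem{KMNSS} D.~Kor\'andi, F.~Mousset, R.~Nenadov, N.~\v{S}kori\'c and B.~Sudakov, \emph{Monochromatic cycle covers in random graphs}, arXiv:1712.03145.

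\bibitem{LP} N.~Linial and Y.~Peled, \emph{On the phase transition in random simplicial complexes}, Ann. of Math. \textbf{184} (2016), 745--773.

\bibitem{LY} X.-C.~Liu and X.~Yang, \emph{Exact three-component covers in 2-coloured random bipartite graphs}, arXiv:2609.17567.

\bibitem{Malen} G.~Malen, \emph{Collapsibility of random clique complexes}, arXiv:1903.05055.

\bibitem{New} A.~Newman, \emph{One-sided sharp thresholds for homology of random flag complexes}, J. Lond. Math. Soc. (2024); arXiv:2108.04299.

\end{thebibliography}
\end{document}
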